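\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\intr}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Continuous Aggregation of Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planner combines the preferences of $n$ agents over a set of alternatives such as $\RR^\ell_+$, with $\ell\geq 2$. Every continuous preference is admissible, and the planner's rule must be continuous in the topology of closed convergence. We show that if the rule is weakly Paretian, then it copies the preference of one fixed agent at every profile. Arrow's conclusion therefore holds without any independence axiom. If the Pareto condition is replaced by unanimity, then continuous and anonymous rules exist for every $n$. This settles Chichilnisky's aggregation problem for the unrestricted domain under closed convergence. Both results follow from an approximation theorem, which also shows that the space of preferences is an absolute retract whose closure consists of the continuous interval orders.
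\end{abstract}
\maketitle

\section{Introduction}

Consider a planner who asks $n$ agents for their preferences over a set $X$ of public projects, and turns their reports into a social preference. The reports are never exact, so she wants small errors in them to have small effects on the outcome. Can she achieve this while treating the agents equally and respecting their agreements?

Chichilnisky (1980) gave a negative answer for smooth, nonsatiated preferences with a topology based on gradients: no continuous rule is both anonymous and unanimous. Le Breton and Uriarte (1990) questioned the robustness of this answer, and argued for studying the problem with the topology of closed convergence, which is the standard topology on preferences in economics. Positive results have since been found for monotone preferences and for strictly convex preferences. As far as we know, the problem for the domain of \emph{all} continuous preferences has remained open, both under unanimity and under the Pareto condition. We solve it in both forms.

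An example shows where the difficulty lies. Suppose that the planner chooses a utility function for each agent and adds them up. Suppose that the sum has a strict local maximum at $a$ and a strict local minimum at $b$, and that its value at $a$ is slightly below its value at $b$. Then no project near $a$ is socially as good as any project near $b$. Now change the reports slowly until the two values meet. At that instant the pair $(a,b)$ enters the graph of the social preference, although no nearby pair belonged to the graph before. The social preference jumps, even though the social utility does not. Under a continuous rule, a peak can never pass a pit.

We obtain three results.

The first is an impossibility theorem. A continuous, weakly Paretian rule is a projection: there is one agent whose preference, indifferences included, is always the social preference. When all agents share a peak and a pit, the Pareto condition gives society the same peak and pit, and continuity then freezes the social comparison between them. We show that the rest of each agent's preference can meanwhile be deformed at will. So the social comparison depends only on how the agents rank the peak against the pit. This is a form of independence of irrelevant alternatives, derived here from the other axioms, and it is enough to produce a dictator.

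The second is a possibility theorem. For every $n$ there is a continuous, anonymous and unanimous rule on the whole domain. The rule also respects approximate agreement: the social preference is within six times the diameter of the profile from each agent's preference.

The third concerns the space of preferences itself. It is an absolute retract, and in particular contractible and locally contractible. Its closure is the set of continuous interval orders.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:results} states the two aggregation theorems, and Section~\ref{sec:discussion} examines their assumptions. Section~\ref{sec:general} contains the approximation theorem and the general versions of the results. All proofs are in the appendices.

\subsection*{Literature Review}
Topological social choice is surveyed by Lauwers (2000) and Baigent (2011). For suitable cell complexes, the existence of continuous, anonymous and unanimous rules for all $n$ is tied to contractibility (Chichilnisky and Heal, 1983; Weinberger, 2004; see also Horvath, 2001). Fang (2026) applies this criterion to finite domains. The space of all continuous preferences does not come with such a structure, and its local behavior is the main obstacle here.

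The closest work uses closed convergence, a topology that goes back to Kannai (1970) and Hildenbrand (1970). After the exchange between Le Breton and Uriarte (1990) and Baigent and Huang (1990), Chichilnisky (1991) constructed rules for strictly quasiconcave preferences, and for smooth preferences whose only critical point is an interior maximum. Allen (1996) constructed a rule for continuous monotone preferences. Our Theorem~\ref{thm:mean} needs no restriction of this kind. Huang (2009) obtains continuous, anonymous and Paretian rules with a different topology, in which singular social preferences are not separated from regular ones. Theorem~\ref{thm:arrow} shows that closed convergence allows no such rule.

On the negative side, Chichilnisky (1982) shows in her framework that continuous Paretian rules are homotopic to a dictatorship, under an additional positive association condition when $n>2$. Such a rule may still give every agent some influence. Exact dictatorship is known for many economic domains when independence is assumed (Le Breton and Weymark, 2011), and Baryshnikov (1993) gives a topological proof of Arrow's (1963) theorem that also starts from independence. We obtain exact dictatorship without it.

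Our proofs use several known ideas. Local strictness, and the continuity of the map from utilities to preferences at locally strict preferences, are due to Border and Segal (1994). Chambers, Echenique and Lambert (2018) use densely placed peaks and pits to make a sequence of preferences converge to total indifference, and give an example in which local strictness is lost when a peak meets a pit. We use dense peaks and pits to approximate arbitrary interval orders. The argument with winning coalitions follows Kirman and Sondermann (1972), and its adaptation to interval orders follows Blair and Pollak (1979) and Blau (1979). The passage from paths to maps with finite sets as values is a device of hyperspace theory (Curtis and Nhu, 1985). Our extension argument is in the style of Dugundji (1951).

\section{Model}\label{sec:model}

\subsection{Definitions and notation}
Let $K=[0,1]^\ell$ with $\ell\geq2$. The set of alternatives $X$ is any space homeomorphic to a nonempty, relatively open subset of $K$, and we identify it with that subset. This covers $\RR^\ell_+$, $\RR^\ell$, every nonempty open subset of $\RR^\ell$, and every compact convex set of dimension $\ell$, such as the lotteries over $\ell+1$ prizes. We write $B(x,r)=\{x'\in K:|x-x'|<r\}$, where $|\cdot|$ is the Euclidean norm.

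\subsubsection{Preferences and interval orders}
A relation $R\subseteq X\times X$ is \emph{continuous} if it is closed. We read $xRy$ as ``$x$ is at least as good as $y$,'' and write $x\succ y$ when $yRx$ fails. For nonempty sets, $A\succ A'$ means that $x\succ y$ for all $x\in A$ and $y\in A'$. Equivalently, $R$ does not meet $A'\times A$.

A \emph{preference} is a complete and transitive relation. It is \emph{locally strict} if every pair $(x,y)\in R$ is a limit of pairs $(x',y')$ with $x'\succ y'$. An \emph{interval order} (Fishburn, 1970) is a reflexive relation such that
\begin{equation}\label{eq:ferrers}
xRy\ \text{ and }\ x'Ry'\quad\Longrightarrow\quad xRy'\ \text{ or }\ x'Ry .
\end{equation}
Every preference is an interval order. We denote by
\[
\cL\subseteq\cP\subseteq\cI
\]
the sets of continuous locally strict preferences, continuous preferences, and continuous interval orders on $X$.

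\subsubsection{Closed convergence}
A sequence $R_k$ converges to $R$ in the topology of \emph{closed convergence} if every point of $R$ is a limit of points $q_k\in R_k$, and every limit in $X\times X$ of a subsequence of such points lies in $R$.

Give $K\times K$ the maximum of the two Euclidean distances. Let $\cC$ be the space of its nonempty closed subsets, with the Hausdorff metric $d$. We identify a continuous relation $R$ on $X$ with the closed set $R\cup(K^2\setminus X^2)\in\cC$. Since $X^2$ is open in $K^2$, closed convergence is then convergence in $d$. Adding these pairs preserves \eqref{eq:ferrers}, so $\cI$ becomes the set of closed interval orders on $K$ that contain $K^2\setminus X^2$. Transitivity and local strictness always refer to the relation on $X$.

\subsection{The model}
The set of agents is $[n]=\{1,\dots,n\}$. A \emph{profile} is a list $p=(R_1,\dots,R_n)$ of relations from a \emph{domain} $\cD\subseteq\cI$. A \emph{rule} assigns a social relation $F(p)$ to each profile. We write $\succ_i$ for the strict part of $R_i$. A rule is
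\begin{itemize}
\item \emph{weakly Paretian} if $x\succ y$ under $F(p)$ whenever $x\succ_i y$ for all $i$;
\item \emph{unanimous} if $F(R,\dots,R)=R$ for all $R\in\cD$;
\item \emph{anonymous} if it is invariant under permutations of the agents;
\item a \emph{projection} if there is $i^*$ such that $F(p)=R_{i^*}$ for all $p$.
\end{itemize}
Continuity of a rule always refers to closed convergence.

\section{Results}\label{sec:results}

\subsection{Motivation}
We first state the observation from the introduction precisely. A \emph{site} is a closed Euclidean ball of positive radius contained in $X\cap(0,1)^\ell$. For a site $U$, let $\half U$ be the concentric closed ball with half the radius. A relation has a \emph{peak} at $U$ if $\half U\succ\partial U$, and a \emph{pit} at $V$ if $\partial V\succ\half V$. For disjoint sites $U$ and $V$, let $\cQ(U,V)$ be the set of $R\in\cI$ with a peak at $U$ and a pit at $V$.

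\begin{proposition}\label{prop:rigid}
The set $\cQ(U,V)$ is open in $\cI$. The set of its members for which $V\succ U$ is both open and closed in $\cQ(U,V)$.
\end{proposition}

So the comparison between a peak and a pit cannot change along a path that preserves both. This is the source of the impossibility theorem. It is also the reason that the possibility theorem cannot be proved by averaging utilities.

\subsection{Paretian rules}

\begin{theorem}\label{thm:arrow}
Every continuous and weakly Paretian rule $F:\cP^n\to\cP$ is a projection.
\end{theorem}

Projections are continuous and weakly Paretian, so Theorem~\ref{thm:arrow} describes all such rules.

\subsection{Unanimous rules}

\begin{theorem}\label{thm:mean}
For every $n$ there is a continuous, anonymous and unanimous rule $F:\cP^n\to\cP$. It can be chosen so that, for all profiles $p$ and agents $i$,
\begin{equation}\label{eq:six}
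d(F(p),R_i)\leq 6\max_{j,k}d(R_j,R_k).
\end{equation}
\end{theorem}

\section{Discussion}\label{sec:discussion}

\subsection{The assumptions of Theorem~\ref{thm:arrow}}
Continuity cannot be dropped: fixing a continuous utility for each preference and adding the agents' utilities gives an anonymous and weakly Paretian rule. The Pareto condition cannot be replaced by unanimity, by Theorem~\ref{thm:mean}.

Social transitivity can be weakened to \eqref{eq:ferrers}, as Theorem~\ref{thm:arrowgen} shows. It cannot be weakened to transitivity of the strict part alone. The rule $F(p)=R_1\cup\dots\cup R_n$ is continuous, anonymous and weakly Paretian, and its strict part is transitive.

Thick indifference curves are not responsible for the result, since Theorem~\ref{thm:arrowgen} applies to the domain $\cL$. The proof does need preferences with peaks and pits. It says nothing about monotone or convex domains.

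\subsection{Relation to Chichilnisky's theorem}
When $X=\RR^\ell$, the nonconstant linear preferences form a sphere inside $\cP$, and for $n\geq 2$ a sphere admits no continuous, anonymous and unanimous rule. This is consistent with Theorem~\ref{thm:mean}, because our rule may assign a nonlinear preference to a profile of linear ones. The sphere can be contracted within $\cP$. On the unrestricted domain, then, the obstacle to continuous aggregation is the Pareto condition.

\subsection{On the dimension of $X$}
We use $\ell\geq2$ to move a peak around a pit, and to connect the complement of a small ball. We do not know whether Theorems~\ref{thm:arrow} and~\ref{thm:mean} hold when $X$ is an interval.

\section{General Results}\label{sec:general}

\subsection{Approximation}
For a continuous $w:K\to\RR$, let $R(w)\in\cP$ be the preference that $w$ represents on $X$. Call $w$ \emph{separated} if no number is both the value of $w$ at a local maximum and its value at a local minimum. Local extrema are relative to $K$ and need not be strict. If $w$ is separated, then $R(w)$ is locally strict and $R(\cdot)$ is continuous at $w$ (Lemma~\ref{lem:basic}). For a function on a product $Z\times K$, we write $w_z=w(z,\cdot)$.

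\begin{theorem}\label{thm:approx}
Let $Z$ be metrizable. Let $C:Z\to\cC$ and $\rho:Z\to(0,\infty)$ be continuous, with $d(C_z,\cI)<\rho(z)$ for all $z$. Then there is a continuous $w:Z\times K\to\RR$ such that every $w_z$ is separated and
\[
d(R(w_z),C_z)\leq4\rho(z).
\]
In particular, $z\mapsto R(w_z)$ is a continuous map into $\cL$.
\end{theorem}

The proof has three steps. We first describe $C_z$ approximately by an upper and a lower utility. We then place finitely many peaks and pits so that no peak ever shares a position or a level with a pit. As $z$ varies, new peaks split off from old ones at permitted levels, so that no peak has to rise past a pit. Finally, we interpolate by solving an obstacle problem, which creates no other local extrema.

Grodal (1974) showed that limits of preferences may be intransitive, although their strict parts are transitive. Theorem~\ref{thm:approx} with $Z$ a single point, together with the fact that $\cI$ is closed, identifies these limits exactly.

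\begin{corollary}\label{cor:closure}
The preferences $R(w)$ with $w$ separated are dense in $\cI$. The closure of $\cP$, and of $\cL$, is $\cI$.
\end{corollary}

\subsection{Aggregation on general domains}
Theorems~\ref{thm:arrow} and~\ref{thm:mean} are special cases of the next two results.

\begin{theorem}\label{thm:arrowgen}
Let $\cL\subseteq\cD\subseteq\cI$. Every continuous and weakly Paretian rule $F:\cD^n\to\cI$ is a projection.
\end{theorem}

A metrizable space is an \emph{absolute retract} if every continuous map into it from a closed subset of a metrizable space extends continuously to the whole space.

\begin{theorem}\label{thm:ar}
Let $\cL\subseteq\cD\subseteq\cI$. Then $\cD$ is an absolute retract. For every $n$ there is a continuous, anonymous and unanimous rule $F:\cD^n\to\cD$ that satisfies \eqref{eq:six}.
\end{theorem}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
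\item Allen, B. (1996). A remark on a social choice problem. \emph{Soc. Choice Welfare} 13, 11--16.
\item Arrow, K. J. (1963). \emph{Social Choice and Individual Values}, 2nd ed. Wiley.
\item Baigent, N. (2011). Topological theories of social choice. In \emph{Handbook of Social Choice and Welfare}, vol.~2, 301--334. Elsevier.
\item Baigent, N., and P. Huang (1990). Topological social choice: reply to Le Breton and Uriarte. \emph{Soc. Choice Welfare} 7, 141--146.
\item Baryshnikov, Y. (1993). Unifying impossibility theorems: a topological approach. \emph{Adv. Appl. Math.} 14, 404--415.
\item Blair, D., and R. Pollak (1979). Collective rationality and dictatorship: the scope of the Arrow theorem. \emph{J. Econ. Theory} 21, 186--194.
\item Blau, J. (1979). Semiorders and collective choice. \emph{J. Econ. Theory} 21, 195--206.
\item Border, K., and U. Segal (1994). Dynamic consistency implies approximately expected utility preferences. \emph{J. Econ. Theory} 63, 170--188.
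\item Chambers, C., F. Echenique, and N. Lambert (2018). Preference identification. arXiv preprint.
\item Chichilnisky, G. (1980). Social choice and the topology of spaces of preferences. \emph{Adv. Math.} 37, 165--176.
\item Chichilnisky, G. (1982). The topological equivalence of the Pareto condition and the existence of a dictator. \emph{J. Math. Econ.} 9, 223--233.
\item Chichilnisky, G. (1991). Social choice and the closed convergence topology. \emph{Soc. Choice Welfare} 8, 307--317.
\item Chichilnisky, G., and G. Heal (1983). Necessary and sufficient conditions for a resolution of the social choice paradox. \emph{J. Econ. Theory} 31, 68--87.
\item Curtis, D., and Nguyen To Nhu (1985). Hyperspaces of finite subsets which are homeomorphic to $\aleph_0$-dimensional linear metric spaces. \emph{Topology Appl.} 19, 251--260.
\item Dugundji, J. (1951). An extension of Tietze's theorem. \emph{Pacific J. Math.} 1, 353--367.
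\item Fang, S. (2026). A topological condition for aggregation on weak preference domains. arXiv:2609.35866.
\item Fishburn, P. (1970). Intransitive indifference with unequal indifference intervals. \emph{J. Math. Psych.} 7, 144--149.
\item Grodal, B. (1974). A note on the space of preference relations. \emph{J. Math. Econ.} 1, 279--294.
\item Hildenbrand, W. (1970). On economies with many agents. \emph{J. Econ. Theory} 2, 161--188.
\item Horvath, C. (2001). On the topological social choice problem. \emph{Soc. Choice Welfare} 18, 227--250.
\item Huang, W.-H. (2009). Is a continuous rational social aggregation impossible on continuum spaces? \emph{Soc. Choice Welfare} 32, 635--686.
\item Kannai, Y. (1970). Continuity properties of the core of a market. \emph{Econometrica} 38, 791--815.
\item Kinderlehrer, D., and G. Stampacchia (1980). \emph{An Introduction to Variational Inequalities and Their Applications}. Academic Press.
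\item Kirman, A., and D. Sondermann (1972). Arrow's theorem, many agents, and invisible dictators. \emph{J. Econ. Theory} 5, 267--277.
\item Lauwers, L. (2000). Topological social choice. \emph{Math. Social Sci.} 40, 1--39.
\item Le Breton, M., and J. Uriarte (1990). On the robustness of the impossibility result in the topological approach to social choice. \emph{Soc. Choice Welfare} 7, 131--140.
\item Le Breton, M., and J. Weymark (2011). Arrovian social choice theory on economic domains. In \emph{Handbook of Social Choice and Welfare}, vol.~2. Elsevier.
\item Stone, A. H. (1948). Paracompactness and product spaces. \emph{Bull. Amer. Math. Soc.} 54, 977--982.
\item Weinberger, S. (2004). On the topological social choice model. \emph{J. Econ. Theory} 115, 377--384.
\item Wojdys{\l}awski, M. (1939). R\'etractes absolus et hyperespaces des continus. \emph{Fund. Math.} 32, 184--192.
\end{list}}

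\appendix

\section{Preliminaries and Proof of Proposition~\ref{prop:rigid}}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] Let $A,A'\subseteq X$. The set $\{R\in\cI:A\succ A'\}$ is open if $A$ and $A'$ are compact, and closed if they are open.
\item[(b)] An interval order is complete, and its strict part is transitive. If $A_1\succ A_1'$ and $A_2\succ A_2'$, then $A_1\succ A_2'$ or $A_2\succ A_1'$.
\item[(c)] $\cI$ is closed in $\cC$.
\item[(d)] If $w$ is separated, then $R(w)\in\cL$, and $R(w_k)\to R(w)$ whenever continuous functions $w_k$ converge uniformly to $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In $\cC$, missing a compact set and meeting an open set are open conditions.

(b) Completeness is \eqref{eq:ferrers} applied to $xRx$ and $yRy$. If $zRx$, then \eqref{eq:ferrers} and $yRy$ give $zRy$ or $yRx$. This is transitivity of $\succ$. If both alternatives in the last claim fail, then $R$ meets $A_2'\times A_1$ and $A_1'\times A_2$. By \eqref{eq:ferrers} it meets $A_2'\times A_2$ or $A_1'\times A_1$.

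(c) Let $R_k\to R$ with $R_k\in\cI$. Then $R$ contains the diagonal and $K^2\setminus X^2$. Given two pairs in $R$, approximate them by pairs in $R_k$. The same alternative in \eqref{eq:ferrers} holds along a subsequence, and it passes to the limit.

(d) If $w(x)=w(y)$, then $x$ is not a local maximum or $y$ is not a local minimum. So every pair with $w(x)\geq w(y)$ is a limit of pairs with $w(x')>w(y')$. Each of the latter lies in $R(w_k)$ for large $k$. Conversely, limits of pairs in $R(w_k)$ lie in $R(w)$ by uniform convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
By Lemma~\ref{lem:basic}(a), $\cQ(U,V)$ is open and so is the condition $V\succ U$. Suppose that $R\in\cQ(U,V)$ and that $xRy$ for some $x\in U$ and $y\in V$. Let $a$ and $b$ be the centers of $U$ and $V$. If $x\in\partial U$, then $xRa$ fails, so \eqref{eq:ferrers} and $aRa$ give $aRy$. We may therefore take $x\in\intr U$. Likewise, if $y\in\partial V$, then $bRy$ fails, so $xRb$. Hence $R$ meets $\intr U\times\intr V$, which is an open condition.
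\end{proof}

\section{Proof of Theorem~\ref{thm:approx}}

Put $r(z)=2\rho(z)$. All partitions of unity are locally finite. We use Stone's (1948) theorem in the following form: for every open cover of $Z$ there is a partition of unity such that, for each $z$, the union of the supports containing $z$ lies in one member of the cover.

A correspondence $H$ from $Z$ to a Euclidean space, with finite values, is \emph{upper semicontinuous} (usc) if, for all $z_0$ and $\ep>0$, every point of $H(z)$ is within $\ep$ of $H(z_0)$ when $z$ is near $z_0$.

Let $h:Z\times K\to\RR$ be continuous. Define
\[
h^*_z(x)=\sup\{h_z(x'):x'\in B(x,r(z))\},\qquad h_{*z}=-(-h)^*_z .
\]
If $\pi$ is the nearest-point projection onto $K$, then $h^*_z(x)=\max_{|v|\leq1}h_z(\pi(x+r(z)v))$. So $h^*$ is jointly continuous, and $h_z^*$ is $M$-Lipschitz whenever $h_z$ is.

Call $x$ a \emph{summit} of $h_z$ if $h_z(x)=h^*_z(x)$, and call $h_z(x)$ a \emph{summit value}. The set of pairs $(z,x)$ with $x$ a summit of $h_z$ is closed. Two summits at distance less than $r(z)$ have the same value. Since $K$ is compact, the set of summit values is finite and usc in $z$.

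\subsection{Upper and lower utilities}

\begin{lemma}\label{lem:fg}
There are continuous $f,g:Z\times K\to\RR$ and $M:Z\to[1,\infty)$ such that $f_z$ and $g_z$ are $M(z)$-Lipschitz, and
\begin{align}
(x,y)\in C_z\ \text{ or }\ x=y\quad&\Longrightarrow\quad f_z(x)-g_z(y)\geq1,\label{eq:in}\\
\dist((x,y),C_z)\geq r(z)\quad&\Longrightarrow\quad f_z(x)-g_z(y)\leq-1.\label{eq:out}
\end{align}
Moreover, if $x$ is a summit of $f_z$ and $y$ is a summit of $-g_z$, then $f_z(x)\neq g_z(y)$.
\end{lemma}

\begin{proof}
Fix $z_0$. Choose $R\in\cI$ and $s,\delta>0$ such that $d(C_z,R)<s$ and $s+\delta<\rho(z)$ for all $z$ near $z_0$. Take a finite Lipschitz partition of unity $(\varphi_i)$ on $K$, with $\varphi_i$ supported in a ball $B(c_i,\delta)$. Let
\[
\Gamma_i=\{j: R\text{ meets }B(c_i,s+\delta)\times B(c_j,s+\delta)\}.
\]
By \eqref{eq:ferrers} the sets $\Gamma_i$ are totally ordered by inclusion, and $i\in\Gamma_i$ by reflexivity. Put
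\[
\alpha_i=2|\Gamma_i|,\qquad \beta_j=2\min\{|\Gamma_i|:j\in\Gamma_i\}-1 .
\]
Then $\alpha_i-\beta_j\geq1$ if $j\in\Gamma_i$, and $\alpha_i-\beta_j\leq-1$ otherwise. Let $\hat f=\sum_i\alpha_i\varphi_i$ and $\hat g=\sum_j\beta_j\varphi_j$. The difference $\hat f(x)-\hat g(y)$ is an average of the numbers $\alpha_i-\beta_j$ with $\varphi_i(x)\varphi_j(y)>0$.

Let $z$ be near $z_0$. If $(x,y)\in C_z$ or $x=y$, then $\dist((x,y),R)<s$, so all these pairs $(i,j)$ have $j\in\Gamma_i$. If even one of them has $j\in\Gamma_i$, then $\dist((x,y),C_z)<2s+2\delta<r(z)$. Thus $\hat f$ and $\hat g$ satisfy \eqref{eq:in} and \eqref{eq:out} near $z_0$. Both conditions are preserved by convex combinations. A partition of unity on $Z$, applied to these functions and to Lipschitz constants for them that are at least $1$, gives $f$, $g$ and $M$.

Finally, suppose that $x$ and $y$ are summits as in the statement and $f_z(x)=g_z(y)$. By \eqref{eq:out} there is $(x',y')\in C_z$ with $x'\in B(x,r(z))$ and $y'\in B(y,r(z))$. Then $f_z(x)-g_z(y)\geq f_z(x')-g_z(y')\geq1$, a contradiction.
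\end{proof}

\subsection{Placing the peaks}
For a point $(x,t)\in K\times\RR$, we call $x$ its \emph{position} and $t$ its \emph{level}.

\begin{lemma}\label{lem:peaks}
Let $h:Z\times K\to\RR$ and $\eta:Z\to(0,\infty)$ be continuous. Let $Y(z)\subseteq K$ and $\Lambda(z)\subseteq\RR$ be finite and usc in $z$, and suppose that $\Lambda(z)$ contains no summit value of $h_z$. Then there are finite sets $H(z)\subseteq K\times\RR$ with the following properties.
\begin{enumerate}
\item[(i)] $H(z)\subseteq\Omega_z:=\{(x,t):x\notin Y(z),\ t\notin\Lambda(z),\ t<h^*_z(x)\}$.
\item[(ii)] For each $x\in K$ there is $(a,t)\in H(z)$ with $|x-a|<\eta(z)$ and $t>h_z(x)-\frac14$.
\item[(iii)] $H$ is usc. If $(a,t)\in H(z_0)$ and $\ep>0$, then for all $z$ near $z_0$ there is $(a',t')\in H(z)$ with $|a-a'|<\ep$ and $t'>t-\ep$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\{(z,q):q\in\Omega_z\}$ is open. Call a finite set $G\subseteq K\times\RR$ \emph{good at $z$} if it satisfies (i) and (ii) in place of $H(z)$, and also:
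\begin{enumerate}
\item[(iv)] for each summit $x^*$ of $h_z$ there is $(a,t)\in G$ such that $a\in B(x^*,r(z))$ and no element of $\Lambda(z)$ lies in $[t,h_z(x^*)]$.
\end{enumerate}
The interval in (iv) is empty when $t>h_z(x^*)$.

\emph{Step 1: good sets exist, and remain good nearby.} Fix $z$. Let $\delta\in(0,\frac14)$ be smaller than the distance from any element of $\Lambda(z)$ to any summit value. Choose finitely many positions outside $Y(z)$ so that, for each $x\in K$, one of them, $a$, satisfies $|x-a|<\min\{r(z),\eta(z)\}$ and $|h_z(x)-h_z(a)|<\delta/2$. Give each position $a$ a level in $(h_z(a)-\delta/2,h_z(a))\setminus\Lambda(z)$. The resulting set is good at $z$.

Now let $G$ be any set that is good at $z$. Conditions (i) and (ii) persist near $z$, by openness and by compactness of $K$. Since $\Lambda$ is usc, a point $(a,t)$ that satisfies (iv) for $(z,x^*)$ does so for all nearby pairs. The summits have a closed graph and $K$ is compact, so (iv) persists as well.

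\emph{Step 2: paths.} Say that a point is \emph{below} $G$ if $G$ contains a point with the same position and a weakly higher level. We claim that, if $G$ is good at $z$, then every $(x_0,t_0)\in\Omega_z$ is joined by a path in $\Omega_z$ to a point below $G$.

Drop $z$ from the notation. The set $\{h^*>t_0\}$ is the union of the balls $B(y,r)$ with $h(y)>t_0$. Let $O$ be its component that contains $x_0$. Each of these balls either lies in $O$ or misses it. So $O$ contains a point $y_0$ with $h(y_0)>t_0$, and the set $\{y\in O:h(y)\geq h(y_0)\}$ is closed in $K$. Let $x^*$ maximize $h$ on this set. Since $B(x^*,r)\subseteq O$, the point $x^*$ is a summit, and $h(x^*)>t_0$. Take $(a,t)\in G$ as in (iv). Then $a\in O$.

The set $O$ is connected and relatively open in $K$, the set $Y$ is finite, and $\ell\geq2$. So $O\setminus Y$ is path connected. Move from $(x_0,t_0)$ to $(a,t_0)$ through $O\setminus Y$, keeping the level fixed. If $t_0\leq t$, we are done. Otherwise $[t,t_0]\subseteq[t,h(x^*))$ misses $\Lambda$, and we lower the level to $t$. The whole path lies in $\Omega_z$.

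\emph{Step 3: a cover.} By Step 1 there is a locally finite open cover $(W_k)$ of $Z$, and sets $G^k$ that are good at every point of $\overline W_k$. For $z_0\in Z$, let $I(z_0)$ be the finite set of $k$ with $z_0\in\overline W_k$. For all $j,k\in I(z_0)$ and $q\in G^k$, choose by Step 2 a path in $\Omega_{z_0}$ from a point below $G^j$ to $q$. Choose an open neighborhood $W'(z_0)$ of $z_0$ that meets $W_k$ only if $k\in I(z_0)$. Take it small enough that, for $z\in W'(z_0)$, these sets $G^k$ are good at $z$ and these paths lie in $\Omega_z$.

Apply Stone's theorem to the cover $\{W'(z_0)\}$. We get a partition of unity $(\lambda_v)$, with nonempty supports $Z_v$, such that any two intersecting supports lie in a common $W'(z_0)$. For each $v$, choose $k$ with $W_k\cap Z_v\neq\varnothing$ and put $G_v=G^k$. Then $G_v$ is good on $Z_v$. If $Z_u\cap Z_v\neq\varnothing$ and $q\in G_v$, there is a path $\gamma_{uvq}:[0,1]\to K\times\RR$ that starts below $G_u$, ends at $q$, and lies in $\Omega_z$ for every $z\in Z_u\cap Z_v$. This includes the case $u=v$.

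\emph{Step 4: the construction.} Define the continuous functions
\[
\mu_v=\frac{\lambda_v}{\max_u\lambda_u},\qquad \tau_{uv}=(2\mu_u-1)\min\{1,2\mu_v\},
\]
and put
\[
H(z)=\bigl\{\gamma_{uvq}(\tau_{uv}(z)):\ \mu_u(z)\geq\half,\ z\in Z_v,\ q\in G_v\bigr\}.
\]
Property (i) holds by the choice of paths. If $\mu_u(z)=1$, then $\tau_{uu}(z)=1$, so $G_u\subseteq H(z)$. This gives (ii). The correspondence $H$ is a locally finite union of continuous maps defined on closed sets, so it has finite values and is usc.

For the rest of (iii), consider a point $\gamma_{uvq}(\tau_{uv}(z_0))$ of $H(z_0)$. If $\tau_{uv}(z_0)>0$, then $\mu_u>\half$ and $\mu_v>0$ near $z_0$. The point is then defined near $z_0$ and moves continuously. If $\tau_{uv}(z_0)=0$, the point has the same position as some $q'\in G_u$, and a weakly lower level. Choose $u'$ with $\mu_{u'}(z_0)=1$. Then $\tau_{u'u}(z_0)=1$, so $q'=\gamma_{u'uq'}(\tau_{u'u}(z_0))$ is a point of the first kind. This proves (iii).
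\end{proof}

\subsection{Interpolation}
A \emph{lower obstacle} is a maximum of finitely many functions on $K$ of the form $t-k|x-a|$, with $a\in K$ and $k>0$. An \emph{upper obstacle} is the negative of a lower obstacle. The next lemma uses the classical obstacle problem (Kinderlehrer and Stampacchia, 1980). We prove the properties that we need.

\begin{lemma}\label{lem:obstacle}
To each lower obstacle $\psi$ and upper obstacle $\chi$ with $\psi<\chi$ and $\max\psi>\min\chi$, one can assign a continuous $w$ with $\psi\leq w\leq\chi$, so that:
\begin{enumerate}
\item[(a)] $\|w-w'\|_\infty\leq\max\{\|\psi-\psi'\|_\infty,\|\chi-\chi'\|_\infty\}$ for any two such pairs;
\item[(b)] at every local maximum of $w$ we have $w=\psi$, and at every local minimum we have $w=\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\psi$ and $\chi$ to $\RR^\ell$ so that they are even and $2$-periodic in each coordinate. The extended $\psi$ is the maximum of the functions $t-k|x-\tilde a|$, where $\tilde a$ runs over the reflected copies of the points $a$, and similarly for $\chi$. Let $\Sigma$ be the locally finite set of all these centers, for both obstacles.

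\emph{Construction.} On the torus $\RR^\ell/(2\mathbf Z)^\ell$, minimize $\int|\nabla w|^2$ over the functions $w\in H^1$ with $\psi\leq w\leq\chi$. A minimizer exists by weak compactness. By strict convexity, two minimizers have the same gradient, so they differ by a constant. If this constant were nonzero, their average would stay a positive distance from both obstacles. It would then be harmonic on the torus, and hence constant. But no constant is admissible, because $\max\psi>\min\chi$. So the minimizer is unique. This argument applies to any Lipschitz obstacles on the torus that satisfy the two inequalities in the statement.

Suppose that $\psi\leq\psi'$ and $\chi\leq\chi'$, with minimizers $w$ and $w'$. Then $\min\{w,w'\}$ and $\max\{w,w'\}$ are admissible for the first and second problem, respectively, and their energies have the same sum as those of $w$ and $w'$. By uniqueness, $w\leq w'$. Adding constants to the obstacles now gives (a). Applying (a) to translates of the obstacles shows that $w$ is Lipschitz. By uniqueness, $w$ is even in each coordinate, so it is the extension of a function on $K$. One-sided variations show that $w$ is superharmonic on the open set $\{w<\chi\}$ and subharmonic on $\{w>\psi\}$.

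\emph{The function $w$ is not constant on any nonempty open set.} Suppose that the interior $O$ of $\{w=c\}$ in $\RR^\ell$ is nonempty. The set $\RR^\ell\setminus\Sigma$ is connected and $w$ is not constant, so $\partial O$ has a point outside $\Sigma$. Take a point of $O$ very close to it, and the largest open ball $O_0\subseteq O$ centered there. This ball touches $\partial O$ at a point $y\notin\Sigma$, and $w(y)=c$.

If $\psi(y)<c<\chi(y)$, then $w$ is harmonic near $y$. By analyticity it is constant near $y$, which contradicts $y\notin O$. By symmetry we may therefore suppose that $c=\psi(y)$. Then $w$ is superharmonic near $y$. There is a function $\varphi(x)=t-k|x-\tilde a|$ with $\varphi\leq\psi\leq w$ and $\varphi(y)=c$. Since $y\neq\tilde a$, it is smooth near $y$, with gradient $\xi\neq0$ at $y$.

Let $v=w-\varphi\geq0$. By superharmonicity of $w$ and smoothness of $\varphi$, the mean of $v$ over the ball of radius $\ep$ around $y$ is $O(\ep^2)$. On the part of this ball that lies in $O_0$,
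\[
v=|c-\varphi|\geq|\xi\cdot(x-y)|-O(\ep^2).
\]
For small $\ep$, that part contains a ball of radius $\ep/2$. So the mean of $v$ is at least a positive constant times $\ep$, a contradiction.

\emph{Proof of (b).} A local maximum $x$ of $w$ on $K$ is a local maximum of the extension. If $w(x)>\psi(x)$, then $w$ is subharmonic near $x$, and the strong maximum principle makes it constant near $x$. We have just excluded this. Local minima are symmetric.
\end{proof}

\subsection{Completing the proof}
Take $f$, $g$ and $M$ from Lemma~\ref{lem:fg}, and put $\eta=\min\{r,1/(4M)\}$. We apply Lemma~\ref{lem:peaks} twice.

First take $h=-g$ and $Y=\varnothing$, and let $\Lambda(z)$ consist of the negatives of the summit values of $f_z$. The hypothesis holds by the last claim of Lemma~\ref{lem:fg}. Changing the sign of the levels, we obtain finite sets $H^-(z)$. No level in $H^-(z)$ is a summit value of $f_z$. We may therefore apply Lemma~\ref{lem:peaks} again, with $h=f$, and with $Y(z)$ and $\Lambda(z)$ the positions and levels of $H^-(z)$. Call the result $H^+(z)$.

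We now omit $z$ where convenient. For all $(a,t)\in H^+$ and $(b,s)\in H^-$,
\begin{equation}\label{eq:sep}
a\neq b,\qquad t\neq s,\qquad t<f^*(a),\qquad s>g_*(b).
\end{equation}
There is a continuous function $N\geq M$ on $Z$ such that $N|a-b|>t-s$ for all such pairs. Indeed, since $H^+$ and $H^-$ are usc, a large constant works near any given $z$, and a partition of unity combines these constants. Define
\begin{align*}
\psi_z(x)&=\max_{(a,t)\in H^+}\ \max\bigl\{\,t-N|x-a|,\ \ \min\{t,g_*(a)\}-M|x-a|\,\bigr\},\\
\chi_z(x)&=\min_{(b,s)\in H^-}\ \min\bigl\{\,s+N|x-b|,\ \ \max\{s,f^*(b)\}+M|x-b|\,\bigr\}.
\end{align*}
The expression maximized in the first line is continuous in $(z,x,a,t)$ and nondecreasing in $t$. By Lemma~\ref{lem:peaks}(iii), $\psi$ is therefore jointly continuous. So is $\chi$, by symmetry.

We check that $\psi<\chi$. The functions $f^*$ and $g_*$ are $M$-Lipschitz, and $g_*<f^*$ by \eqref{eq:in}. By \eqref{eq:sep}, the two inner terms of $\psi(x)$ are $<f^*(x)$ and $\leq g_*(x)$, respectively. The two inner terms of $\chi(x)$ are $>g_*(x)$ and $\geq f^*(x)$. This settles three of the four comparisons. The remaining one, $t-N|x-a|<s+N|x-b|$, follows from the choice of $N$.

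By Lemma~\ref{lem:peaks}(ii), for any $x,y\in K$ there are $(a,t)\in H^+$ and $(b,s)\in H^-$ with
\begin{equation}\label{eq:near}
|x-a|<\eta,\quad \psi(a)\geq t>f(x)-\tfrac14,\qquad |y-b|<\eta,\quad \chi(b)\leq s<g(y)+\tfrac14 .
\end{equation}
Taking $x=y$ and using \eqref{eq:in} gives $\max\psi>\min\chi$. Also $t>g_*(x)$, so the second inner term gives $\psi(x)\geq g_*(x)-2M|x-a|$. Hence, using the symmetric bound for $\chi$,
\begin{equation}\label{eq:bounds}
\psi>g_*-\half,\qquad \chi<f^*+\half .
\end{equation}

Let $w_z$ be the function that Lemma~\ref{lem:obstacle} assigns to $(\psi_z,\chi_z)$. It is jointly continuous, by part (a) of that lemma. By part (b), a local maximum $x$ of $w_z$ is a local maximum of $\psi_z$, with the same value. It is then a local maximum of the expression for some $(a,t)\in H^+$ that attains $\psi_z(x)$. This expression is strictly decreasing in $|x-a|$, so $x=a$ and $w_z(x)=t$. Likewise, the value at any local minimum is a level of $H^-$. By \eqref{eq:sep}, $w_z$ is separated.

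It remains to bound the distance. If $(x,y)\in C_z$, then \eqref{eq:near} and \eqref{eq:in} give $w(a)>w(b)$. So $(x,y)$ is within $r$ of $R(w_z)$. Conversely, if $w(x)\geq w(y)$, then \eqref{eq:bounds} gives $f^*(x)-g_*(y)>-1$. So $f(x')-g(y')>-1$ for some $x'\in B(x,r)$ and $y'\in B(y,r)$. By \eqref{eq:out}, $(x,y)$ is within $2r$ of $C_z$. Finally, the points of $K^2\setminus X^2$ belong to every member of $\cI$, so they are within $\rho$ of $C_z$. Thus $d(R(w_z),C_z)\leq2r=4\rho$. Continuity of $z\mapsto R(w_z)$ follows from Lemma~\ref{lem:basic}(d). \qed

\section{Proof of Theorems~\ref{thm:mean} and~\ref{thm:ar}}

Let $Z$ be the space of finite subsets of $\cD$ with at least two elements, with the Hausdorff metric induced by $d$. For $z\in Z$, let $C_z$ be the union of the relations in $z$, and let $\Delta(z)>0$ be the diameter of $z$. Both are continuous in $z$, and $d(C_z,R)\leq\Delta(z)$ for every $R\in z$. Theorem~\ref{thm:approx} with $\rho=\frac54\Delta$ gives a continuous $G:Z\to\cL$ with $d(G(z),C_z)\leq5\Delta(z)$. Hence $d(G(z),R)\leq6\Delta(z)$ for every $R\in z$.

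Put $G(\{R\})=R$ and $F(R_1,\dots,R_n)=G(\{R_1,\dots,R_n\})$. The rule $F$ is anonymous and unanimous, and it satisfies \eqref{eq:six}. It is continuous on the open set of profiles whose entries are not all equal. At the other profiles, continuity follows from \eqref{eq:six}.

To show that $\cD$ is an absolute retract, let $A$ be a nonempty closed subset of a metric space $Z_0$, and let $\varphi:A\to\cD$ be continuous. By Wojdys{\l}awski (1939), the space of nonempty closed subsets of a compact, connected, locally connected metric space is an absolute retract. So $\varphi$ extends to a continuous $C:Z_0\to\cC$. Apply Theorem~\ref{thm:approx} on $Z_0\setminus A$ with
\[
\rho(z)=d(C_z,\cI)+\dist(z,A).
\]
Since $\rho(z)\to0$ as $z$ approaches a point of $A$, the resulting map into $\cL$ extends $\varphi$ continuously. \qed

\section{Proof of Theorems~\ref{thm:arrow} and~\ref{thm:arrowgen}}

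Let $F:\cD^n\to\cI$ be continuous and weakly Paretian. For disjoint sites $U$ and $V$, say that $R\in\cQ(U,V)$ is \emph{regular} at $(U,V)$ if:
\begin{enumerate}
\item[(R1)] $U\succ V$ or $V\succ U$;
\item[(R2)] $R$ meets both $O\times\intr\half U$ and $\intr\half V\times O$, where $O=X\setminus(U\cup V)$.
\end{enumerate}
Its \emph{type} is $+$ if $U\succ V$, and $-$ if $V\succ U$. By Lemma~\ref{lem:basic}(a), the regular relations of each type form an open subset of $\cI$.

\subsection{Continuity implies independence}

\begin{lemma}\label{lem:path}
If $R,R'\in\cL$ are regular at $(U,V)$ and have the same type, then they are joined by a path in $\cL\cap\cQ(U,V)$.
\end{lemma}

\begin{proof}
We first find a path in $\cQ(U,V)$. For a closed ball $W$, let $W^{+\delta}$ and $W^{-\delta}$ be the concentric closed balls with radius increased and decreased by $\delta$. Define two covers of $K$:
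\begin{align*}
A_1&=U^{+\delta}\setminus\intr U^{-\delta}, & A'_1&=V^{+\delta}\setminus\intr V^{-\delta},\\
A_2&=U^{-\delta}, & A'_2&=V^{-\delta},\\
A_3&=(\half V)^{+\delta}, & A'_3&=(\half U)^{+\delta},\\
A_4&=K\setminus(\intr U^{+\delta}\cup\intr A_3), & A'_4&=K\setminus(\intr V^{+\delta}\cup\intr A'_3).
\end{align*}
Take $\delta>0$ so small that $U^{+\delta}$ and $V^{+\delta}$ are disjoint sites, $A_3\subseteq A'_2$, and $A'_3\subseteq A_2$. Since $R$ and $R'$ are closed, we may also require the following of both relations: $A'_3\succ A_1$ and $A'_1\succ A_3$; the comparison in (R1) extends to $U^{+\delta}$ and $V^{+\delta}$; and (R2) is witnessed by points of $O$ outside $U^{+\delta}\cup V^{+\delta}$.

Let $J$ be the set of $(i,j)$ such that $R$ meets $A_i\times A'_j$. It depends only on the type:
\begin{itemize}
\item $(4,3)$ and $(3,4)$ belong to $J$, by (R2).
\item The other pairs with $i=4$ or $j=4$, and the pairs $(2,3)$ and $(3,2)$, belong to $J$ because the two sets intersect.
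\item $(1,3)$ and $(3,1)$ do not belong to $J$.
\item The four pairs with $i,j\in\{1,2\}$ belong to $J$ exactly when the type is $+$.
\item $(3,3)$ belongs to $J$ exactly when the type is $-$.
\end{itemize}

Since $\ell\geq2$, each of the eight sets is compact and connected, and its shortest-path metric is finite and induces the usual topology. Give $A_i\times A'_j$ the maximum of the two shortest-path metrics. Let $R_t$ be the union, over $(i,j)\in J$, of the closed $t$-neighborhood of $R\cap(A_i\times A'_j)$ in $A_i\times A'_j$. Then $R_t$ is closed, $R_0=R$, and $d(R_s,R_t)\leq|s-t|$. For large $t$ it equals $\bigcup_{(i,j)\in J}A_i\times A'_j$.

Let $T_t(x)$ be the union of the closed shortest-path balls of radius $t$ around $x$ in the sets $A_i$ that contain $x$. Define $T'_t(y)$ in the same way from the sets $A'_j$. Then $xR_ty$ if and only if $R$ meets $T_t(x)\times T'_t(y)$. So $R_t$ inherits \eqref{eq:ferrers} from $R$. As it contains $R$, it belongs to $\cI$.

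Among the $A_i$, only $A_1$ meets $\partial U$. Among the $A'_j$, only $A'_3$ meets $\half U$. Since $(1,3)\notin J$, the relation $R_t$ has a peak at $U$. In the same way, $(3,1)\notin J$ shows that it has a pit at $V$. Thus $R$ and $R'$ are joined within $\cQ(U,V)$ to the same relation, and we obtain a path $C:[0,1]\to\cQ(U,V)$ from $R$ to $R'$.

Choose $\ep>0$ so that every member of $\cI$ at distance at most $\ep$ from this path lies in $\cQ(U,V)$. Apply Theorem~\ref{thm:approx} on $Z=(0,1)$ with $\rho(t)=\ep t(1-t)$. The resulting path lies in $\cL\cap\cQ(U,V)$, and tends to $R$ and $R'$ at its two ends.
\end{proof}

For $S\subseteq[n]$, an \emph{$S$-profile for $(U,V)$} is a profile in $\cL^n$ whose entries are all regular at $(U,V)$, with type $-$ exactly for the agents in $S$. By Lemma~\ref{lem:path}, any two $S$-profiles are joined by a path in $(\cL\cap\cQ(U,V))^n$. By the Pareto condition, $F$ maps this path into $\cQ(U,V)$. By Proposition~\ref{prop:rigid}, the social comparison $V\succ U$ therefore holds at all $S$-profiles or at none. In the first case we say that $S$ \emph{wins} at $(U,V)$.

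\subsection{The winning coalitions}

\begin{lemma}\label{lem:dictator}
There is an agent $i^*$ such that, for all disjoint sites $U$ and $V$, a coalition wins at $(U,V)$ if and only if it contains $i^*$.
\end{lemma}

\begin{proof}
Let $U,U',V,V'$ be pairwise disjoint sites. Any strict ranking of them is realized by a member of $\cL$ that has peaks at $U$ and $U'$, has pits at $V$ and $V'$, and is regular at all four pairs of a peak and a pit. To see this, define a function on each site as a constant, minus (for a peak) or plus (for a pit) a small multiple of the distance to the center. Give it a very high and a very low value at two other points of $X$, and extend it continuously to $K$. The required conditions hold and are open, so Corollary~\ref{cor:closure} applies. We use such preferences in three profiles.

First, suppose that $S$ wins at $(U,V)$ and $S\subseteq T$. Consider
\[
\begin{array}{ll}
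S: & V'\succ V\succ U\succ U',\\
T\setminus S: & V'\succ U\succ V\succ U',\\
{[n]}\setminus T: & U\succ U'\succ V'\succ V.
\end{array}
\]
Society has $V\succ U$ because $S$ wins. It has $V'\succ V$ and $U\succ U'$ by the Pareto condition. So $V'\succ U'$, and $T$ wins at $(U',V')$. Given any two pairs of sites, there is a third pair disjoint from both, because the open set $X\cap(0,1)^\ell$ is not compact. It follows that the family $\cW$ of winning coalitions does not depend on the pair, and is closed under supersets. By the Pareto condition, $[n]\in\cW$ and $\varnothing\notin\cW$.

Second, let $S,T\in\cW$. Consider
\[
\begin{array}{ll}
S\cap T: & V\succ V'\succ U\succ U',\\
S\setminus T: & U'\succ V\succ U\succ V',\\
T\setminus S: & U\succ V'\succ U'\succ V,\\
{[n]}\setminus(S\cup T): & U\succ U'\succ V\succ V'.
\end{array}
\]
Society has $V\succ U$ and $V'\succ U'$. By Lemma~\ref{lem:basic}(b), it has $V\succ U'$ or $V'\succ U$. This is an $(S\cap T)$-profile for both $(U',V)$ and $(U,V')$, so $S\cap T\in\cW$.

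Third, let $S$ be any coalition. Consider
\[
\begin{array}{ll}
S: & V\succ U\succ V'\succ U',\\
{[n]}\setminus S: & V'\succ U'\succ V\succ U.
\end{array}
\]
The Pareto condition gives $V\succ U$ and $V'\succ U'$. So $V\succ U'$ or $V'\succ U$. In the first case $S\in\cW$, and in the second $[n]\setminus S\in\cW$.

Thus $\cW$ is an ultrafilter on the finite set $[n]$, and consists of the coalitions that contain some fixed agent.
\end{proof}

\subsection{From peaks and pits to all alternatives}
By continuity and Corollary~\ref{cor:closure}, it suffices to prove that $F(p)=R_{i^*}$ when $p=(R(w_1),\dots,R(w_n))$ and every $w_i$ is separated. Fix such a profile and distinct $x,y\in X$. Let $E$ and $E'$ be the closures of $B(x,s)$ and $B(y,s)$, where $s$ is small enough that they are disjoint subsets of $X$. We perturb $p$ by filling $E$ with peaks and $E'$ with pits.

Let $\ep>0$. Write each of $E$ and $E'$ as a finite union of compact convex cells with nonempty interior, on which every $w_i$ oscillates by less than $\ep$. In each cell place two sites. Take them so small that the concentric balls of twice the radius lie in that cell, and that all the doubled balls are pairwise disjoint. For each agent $i$, each cell $D$ of $E$ and each cell $D'$ of $E'$, choose heights with
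\[
\max_Dw_i<t_{iD}<\max_Dw_i+\ep,\qquad \min_{D'}w_i-\ep<t_{iD'}<\min_{D'}w_i,
\]
and such that $t_{iD}\neq t_{iD'}$ for all $D$ and $D'$.

On the doubled ball of a site in $D$ with center $c$, replace $w_i$ by
\[
(1-\theta)w_i+\theta\,\bigl(t_{iD}-\kappa|\cdot-c|\bigr).
\]
Here $\theta$ is a continuous function into $[0,1]$ that equals $1$ on the site and $0$ outside the doubled ball. For a site in $D'$, do the same with $t_{iD'}+\kappa|\cdot-c|$. Call the resulting functions $w_i'$. If $\kappa>0$ is small enough, then $\|w_i'-w_i\|_\infty\leq3\ep$, and the profile $(R(w_i'))_i$ has two properties.
\begin{enumerate}
\item[(a)] For every site $U\subseteq E$ and site $V\subseteq E'$ of the construction, each agent is regular at $(U,V)$. The agent's type is $+$ if the height of $U$ exceeds that of $V$, and $-$ otherwise.
\item[(b)] Each point of $E$ outside the interiors of the sites is strictly worse, for all agents, than the center of some site in $E$. Each such point of $E'$ is strictly better, for all agents, than the center of some site in $E'$.
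\end{enumerate}
In (a), condition (R2) holds because the two sites in a cell have the same height. For (b), a point in a doubled ball is compared with the center of that ball, and any other point with a center in its own cell.

Property (a) is open. Property (b) concerns two compact sets. Each is covered by finitely many compact pieces, on each of which a single center serves for all points. So (b) also persists on a neighborhood of the profile, by Lemma~\ref{lem:basic}(a). By Corollary~\ref{cor:closure} there is a profile $p^\ep\in\cL^n$ with properties (a) and (b) whose $i$th entry is within $\ep$ of $R(w_i')$. By Lemma~\ref{lem:basic}(d), $p^\ep\to p$ as $\ep\to0$.

Suppose that $y\succ_{i^*}x$. For small $s$ we have $\min_{E'}w_{i^*}>\max_Ew_{i^*}$. For small $\ep$, agent $i^*$ then has type $-$ at every pair in (a). By Lemma~\ref{lem:dictator}, $F(p^\ep)$ ranks every site in $E'$ strictly above every site in $E$. By (b), the Pareto condition and the transitivity of $\succ$, it satisfies $E'\succ E$. In particular $B(y,s)\succ B(x,s)$, which is a closed condition. Hence $y\succ x$ under $F(p)$.

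Suppose instead that $xR_{i^*}y$. Take a cell $D$ containing $x$ and a cell $D'$ containing $y$. Then $t_{i^*D}>w_{i^*}(x)\geq w_{i^*}(y)>t_{i^*D'}$, so agent $i^*$ has type $+$ at some pair in (a). By Lemma~\ref{lem:dictator}, $F(p^\ep)$ meets the compact set $E\times E'$. Letting $\ep\to0$ shows that $F(p)$ meets it too. This holds for all small $s$ and $F(p)$ is closed, so $(x,y)\in F(p)$.

Thus $F(p)$ and $R_{i^*}$ agree on all pairs of distinct alternatives. Both are reflexive, so $F(p)=R_{i^*}$. \qed

\end{document}
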